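\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{\Alph{lemmaa}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[The proportion of non-zero character values]{The proportion of non-zero character values of $\GL(n,q)$ and of simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
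A random irreducible character of $\GL(n,q)$ is non-zero at a random element with probability asymptotic to $c_q/n^2$, uniformly in $q$. For every finite simple group of Lie type of rank $r$, this probability and the density of non-zero entries in the character table both have exact order $1/r^2$.
\end{abstract}
\maketitle

\section{Introduction}
For a finite group $\Gamma$, let $P(\Gamma)$ be the probability that $\chi(g)\neq0$ when $(\chi,g)$ is uniform in $\Irr(\Gamma)\times\Gamma$. After Miller \cite{Miller} had shown that $P(S_n)\to0$, Gallagher, Larsen and Miller \cite{GLM} proved, for $P_{n,q}=P(\GL(n,q))$, that
\begin{equation}\label{old}
\sup_qP_{n,q}\to0\ \text{as}\ n\to\infty.
\end{equation}
We replace \eqref{old} by an asymptotic formula. Outside Section~\ref{S:D}, the constants implied by $O$, $\ll$ and $\asymp$ are absolute.

\begin{theorem}\label{T:GL}
For all $n\ge1$ and all prime powers $q$,
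\begin{equation}\label{main}
P_{n,q}=c_q\Bigl(\frac1{n^2}+\frac{2\log n}{n^3}\Bigr)+O\Bigl(\frac1{n^3}\Bigr),
\qquad c_q=1+\sum_{k\ge1}\frac{|\Irr(\GL(k,q))|}{q^k}P_{k,q}.
\end{equation}
Here $1\le c_q\ll1$, and $c_q\to4.2634\ldots$ as $q\to\infty$.
\end{theorem}

In particular, $n^2\sup_qP_{n,q}$ tends to the finite positive limit $\sup_qc_q$.

Let $\Sigma(\Gamma)$ be the density of non-zero entries in the character table of $\Gamma$. Larsen and Miller \cite{LM} proved that $\Sigma\to0$ along any sequence of finite simple groups of Lie type whose ranks tend to infinity. Here too we find the true order.

\begin{theorem}\label{T:simple}
Every finite simple group $S$ of Lie type of rank $r$ satisfies
\[P(S)\asymp r^{-2}\quad\text{and}\quad\Sigma(S)\asymp r^{-2}.\]
\end{theorem}

Both theorems rest on an asymptotic formula for classical groups. Let $G$ be one of
\[\GL^\eps(n,q),\qquad \SO(2n+1,q)\ (q\text{ odd}),\qquad\Sp(2n,q),\qquad\SO^\eps(2n,q),\]
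of type $A$, $B$, $C$, $D$ respectively. Here $\eps=\pm1$, $\GL^+=\GL$, $\GL^-=\GU$, and $\SO$ refers in every characteristic to the identity component of the orthogonal group. Let $G^\flat$ be the subgroup $\SL$, $\SU$, $\Sp$ or $\Omega$ of $G$. By a \emph{classical group of rank $n$} we mean a group
\[\Gamma=H/Z,\qquad G^\flat\le H\le G,\quad Z\text{ a group of scalars in }H.\]
Its \emph{family} is given by the type, $q$, $\eps$ and, in type $D$, the parity of $n$.

\begin{theorem}\label{T:classical}
For each family there are constants $c\asymp1$ and $c'\asymp1$ such that every $\Gamma$ of rank $n\ge2$ in the family satisfies
\[P(\Gamma)=\frac c{n^2}+O\Bigl(\frac{\log n}{n^3}\Bigr),\qquad
\Sigma(\Gamma)=\frac{c'}{n^2}+O\Bigl(\frac{\log n}{n^3}\Bigr).\]
\end{theorem}

The constants do not depend on $H$ or $Z$. They are given by \eqref{constants}, \eqref{kappa} and \eqref{uk}.

The proofs in \cite{GLM} and \cite{LM} find zeros by Burnside's divisibility argument, and their theorems are stated without a rate. Nam and Pusk\'as \cite{NP} find zeros by comparing the maximal tori attached to $\chi$ and $g$. For suitable fixed reductive groups, they bound the limit of $\Sigma$ as $q\to\infty$ from above by the probability that two elements of the Weyl group are conjugate, and they also treat sequences in which $q$ grows faster than the rank. For $S_n$ this probability $\tau_n$ satisfies
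\begin{equation}\label{tau}
n^2\tau_n\to\sum_{k\ge0}\tau_k=4.2634\ldots,
\end{equation}
by Flajolet, Fusy, Gourdon, Panario and Pouyanne \cite{FFGPP}; Blackburn, Britnell and Wildon \cite{BBW} gave an elementary proof. The reason for \eqref{tau} is that most conjugate pairs have one very long cycle.

We use both the comparison of tori and the dominance of one long cycle. Two more things are needed. For fixed $q$, a positive proportion of elements and characters are not regular semisimple, and they contribute to the main term. Also, a lower bound requires a proof that character values are \emph{not} zero. For this we use Zsigmondy primes, which served in \cite{GLM,LM} to produce zeros.

To treat $P$ and $\Sigma$ together, put $a=[G:H]$ and $b=|Z|$. Both divide $q-\eps$ in type $A$ and are at most $2$ otherwise, and $G/H$ is cyclic. For $i=1,2$ put
\[M_i(\Gamma)=\frac{ab}{q^{2n}}\sum_{\substack{(\chi,g)\in\Irr(G/Z)\times H\\ \chi(g)\neq0}}\mu_i(g),
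\qquad\mu_1(g)=\frac{q^n}{|G|},\quad\mu_2(g)=\frac1{|g^G|}.\]
In rank $0$ we take $G=1$ and $M_i=1$. In Section~\ref{S:groups} we attach to each element and each irreducible character of $G$ a \emph{spectrum}, which is a Frobenius-stable multiset of size $n$. The element or character is \emph{long} if its spectrum contains a Frobenius orbit of size greater than $5n/6$, and a pair $(\chi,g)$ is long if both members are.

In Lemmas~\ref{L:A}--\ref{L:C} and their proofs, $n$ exceeds a suitable absolute constant.

\begin{lemmaa}\label{L:A}
There is a number $\kappa\asymp1$, depending only on the family and equal to $1$ for the family of $\GL(n,q)$, such that
\[P(\Gamma)=\kappa^{-1}M_1(\Gamma)+O(n^{-3}),\qquad\Sigma(\Gamma)=\kappa^{-2}M_2(\Gamma)+O(n^{-3}).\]
\end{lemmaa}

\begin{lemmaa}\label{L:B}
We have $M_i(\Gamma)\ll n^{-2}$, and the pairs that are not long contribute $O(n^{-3})$ to $M_i(\Gamma)$.
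\end{lemmaa}

\begin{lemmaa}\label{L:C}
The long pairs contribute
\[\bigl(1+O(1/n)\bigr)\sum_{0\le k<n/6}\frac{u_k}{(n-k)^2}\]
to $M_i(\Gamma)$, where $u_0,u_1,\ldots$ depend only on $i$ and the family, $u_0\ge1/2$, and $0\le u_k\ll(k+1)^{-2}$. In type $A$, $u_k=M_i(\GL^\eps(k,q))$.
\end{lemmaa}

The fourth lemma concerns bounded rank.

\begin{lemmaa}\label{L:D}
\begin{enumerate}[\rm(i)]
\item On the finite simple groups of Lie type of a given rank, $P$ and $\Sigma$ are bounded away from $0$.
\item For fixed $n$, $P_{n,q}\to\tau_n$ as $q\to\infty$.
\end{enumerate}
\end{lemmaa}

\section{Proof of Theorems~\ref{T:GL}--\ref{T:classical} using Lemmas~\ref{L:A}--\ref{L:D}}

By Lemma~\ref{L:C}, $U_i=\sum_{k\ge0}u_k$ satisfies $U_i\asymp1$, and the terms with $k\ge n/6$ have sum $O(1/n)$. For $k<n/6$,
\[(n-k)^{-2}=n^{-2}+2kn^{-3}+O(k^2n^{-4}).\]
So for large $n$, Lemmas~\ref{L:B} and \ref{L:C} give
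\begin{equation}\label{M}
M_i(\Gamma)=\frac{U_i}{n^2}+\frac2{n^3}\sum_{k<n/6}ku_k+O\Bigl(\frac1{n^3}\Bigr)
=\frac{U_i}{n^2}+O\Bigl(\frac{\log n}{n^3}\Bigr).
\end{equation}
Lemma~\ref{L:A} now gives Theorem~\ref{T:classical} with
\begin{equation}\label{constants}
c=U_1/\kappa,\qquad c'=U_2/\kappa^2,
\end{equation}
bounded values of $n$ being absorbed by the error terms.

For $\Gamma=\GL(n,q)$ and $i=1$, we have $\kappa=1$, $u_0=1$ and
\[u_k=M_1(\GL(k,q))=q^{-k}|\Irr(\GL(k,q))|\,P_{k,q},\]
so $U_1=c_q$. By \eqref{M} in rank $k$, $u_k=c_qk^{-2}+O(k^{-3}\log k)$ for $k\ge2$. Hence $\sum_{k<n/6}ku_k=c_q\log n+O(1)$, and the first equality in \eqref{M} gives \eqref{main}. For fixed $k$ and $q\to\infty$ we have $|\Irr(\GL(k,q))|\sim q^k$ (Lemma~\ref{count} below), so $u_k\to\tau_k$ by Lemma~\ref{L:D}(ii). Dominated convergence gives $c_q\to\sum\tau_k$, and Theorem~\ref{T:GL} is proved.

A finite simple group of Lie type of large rank $r$ is a classical group of rank $n=r$ or $r+1$ in our sense. So Theorem~\ref{T:simple} follows from Theorem~\ref{T:classical} once $r$ exceeds an absolute constant. For the remaining ranks it follows from Lemma~\ref{L:D}(i).\qed

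\section{Number theoretic lemmas: signed partitions}

A \emph{signed partition} $\lambda$ is a finite multiset of pairs $(d,\eta)$, its \emph{parts}, with \emph{size} $d\ge1$ and \emph{sign} $\eta=\pm1$. The sum of the sizes is $|\lambda|$. With $p$ the partition function, the number of $\lambda$ with $|\lambda|=k$ is
\[p_2(k)=\sum_jp(j)p(k-j)=e^{o(k)}.\]
If $(d,\eta)$ occurs $c_{d,\eta}$ times in $\lambda$, put
\[v(\lambda)=\prod_{d,\eta}\frac{(3/d)^{c_{d,\eta}}}{c_{d,\eta}!}.\]

\begin{lemma}\label{squares}
For $n\ge1$, $\sum_{|\lambda|=n}v(\lambda)^2\ll n^{-2}$. The $\lambda$ with no part of size greater than $9n/10$ contribute $O(n^{-3})$.
\end{lemma}

\begin{proof}
Replacing each $(c_{d,\eta}!)^2$ by $c_{d,\eta}!$ bounds the sum by
\[\sum_{j\ge1}\frac{18^j}{j!}\sum_{d_1+\cdots+d_j=n}(d_1\cdots d_j)^{-2}.\]
A largest $d_h$ is at least $n/j$, and is determined by the others. As $\sum d^{-2}<2$, the inner sum is at most $j(j/n)^22^j$. If no size exceeds $9n/10$, then a second size is at least $n/(10j)$. As $\sum_{d\ge y}d^{-2}\le2/y$, these terms of the inner sum total at most $j^2(j/n)^2(20j/n)2^j$. Now sum over $j$.
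\end{proof}

\section{Number theoretic lemmas: roots of unity}\label{S:roots}

In this section $m>12$, $\eta=\pm1$ and $N=q^m-\eta$. Let $\cH\le(\Z/N\Z)^\times$ be either $\langle\eps q\rangle$, in which case we require $\eta=\eps^m$, or $\langle q,-1\rangle$.

\begin{lemma}\label{primes}
There is a set $\Lambda$ of one or two primes dividing $N$ such that $q$ has order at least $m/2$ modulo each of them, and $\cH\to\prod_{\ell\in\Lambda}\F_\ell^\times$ is injective.
\end{lemma}

\begin{proof}
By Zsigmondy's theorem \cite{Zs}, for each $j>6$ there is a prime $\ell_j$ modulo which $q$ has order $j$.

For $\cH=\langle\eps q\rangle$, one prime modulo which $\eps q$ has order $m$ suffices. If $\eps=1$ or $4\mid m$, take $\ell_m$. Otherwise take $\ell_{2m}$ for odd $m$, and $\ell_{m/2}$ for $m\equiv2\pmod4$.

Let $\cH=\langle q,-1\rangle$. If $\eta=-1$, then $\cH=\langle q\rangle$, and we take $\ell_{2m}$. If $\eta=1$ and $m$ is odd, take $\ell_m$, modulo which $-1$ is not a power of $q$. If $\eta=1$ and $m$ is even, take $\ell_m$ and $\ell_{m/2}$. The kernel of reduction modulo the first is $\{1,-q^{m/2}\}$, and $-q^{m/2}\equiv-1$ modulo the second.
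\end{proof}

The next lemma is a variant of known non-vanishing criteria for Gauss periods \cite{DGV,Evans}.

\begin{lemma}\label{periods}
Let $\zeta$ be an $N$th root of unity whose order is divisible by every $\ell\in\Lambda$, and let $R$ be a positive integer divisible by no $\ell\in\Lambda$. Then the $\zeta^h$, $h\in\cH$, are linearly independent over $E=\Q(e^{2\pi i/R})$.
\end{lemma}

\begin{proof}
Write $\zeta=\beta\prod_{\ell\in\Lambda}\alpha_\ell$, with $\alpha_\ell\ne1$ of $\ell$-power order and $\beta$ of order prime to each $\ell\in\Lambda$. Enlarging $R$, assume $\beta\in E$. The conductors being coprime, the field generated by $E$ and the $\alpha_\ell$ is $E\otimes\bigotimes_\ell\Q(\alpha_\ell)$, with tensor products over $\Q$. Since $\alpha_\ell$ has degree at least $\ell-1$ over $\Q(\alpha_\ell^\ell)$, the sum of the spaces
\[V_{\ell,j}=\alpha_\ell^j\,\Q(\alpha_\ell^\ell),\qquad1\le j\le\ell-1,\]
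is direct. Now $\zeta^h$ is a non-zero element of $E\otimes\bigotimes_\ell V_{\ell,\,h\bmod\ell}$. By Lemma~\ref{primes}, different $h$ give different summands of a direct sum of $E$-subspaces.
\end{proof}

\section{Classes and irreducible characters of classical groups}\label{S:groups}

Write $G=\bG^F$, with $\bG$ connected reductive and $F$ a Frobenius map, and let $G^*=\bG^{*F}$ be the dual group. Duality exchanges $\Sp_{2n}$ and $\SO_{2n+1}$ and preserves the other groups on our list. Let $K=\overline\F_q^\times$. In type $A$, let $F$ act on $X=K$ by $x\mapsto x^{\eps q}$. In the other types, let $X=K/(x\sim x^{-1})$, with $F$ induced by $x\mapsto x^q$. The map $x\mapsto x+x^{-1}$ then identifies $X$ with $\overline\F_q$.

We use the following facts from Deligne--Lusztig theory. For an $F$-stable Levi subgroup $\bL$, we write $L=\bL^F$, and $R_L^G$ for Lusztig induction. It does not depend on a choice of parabolic subgroup, because the Mackey formula holds for classical groups over every $\F_q$ \cite{BM}.

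\begin{enumerate}
\item[(L1)] $\Irr(G)$ is partitioned into series $\cE(G,s)$, indexed by the semisimple classes of $G^*$. The size of $\cE(G,s)$ is the number of irreducible characters of $C_{G^*}(s)$ lying over unipotent characters of $C^\circ_{\bG^*}(s)^F$ \cite[13.23]{DM}. Multiplication by a non-trivial character of $G/G^\flat$ takes $\cE(G,s)$ to $\cE(G,zs)$ for a scalar $z\neq1$ of $G^*$. In type $A$, a member of $\cE(G,s)$ has $Z$ in its kernel if and only if $\det s$ lies in the subgroup of index $b$ of $K^F$ \cite[\S11]{Bon}.
\item[(L2)] If $\psi\in\cE(L,s)$, the constituents of $R_L^G\psi$ lie in $\cE(G,s)$, and the scalars of $G$ act on them as on $\psi$ \cite[\S\S10,11]{Bon}. If $C_{\bG^*}(s)\le\bL^*$, then $\pm R_L^G$ is a bijection $\cE(L,s)\to\cE(G,s)$, the sign depending only on $\bG$ and $\bL$ \cite[13.25]{DM}.
\item[(L3)] If $g\in L$ has semisimple part $t$ and $C^\circ_\bG(t)\le\bL$, then the character formula for Lusztig restriction \cite[12.2]{DM} reduces to
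\[\chi(g)=\sum_{\psi\in\Irr(L)}\langle\chi,R_L^G\psi\rangle\,\psi(g).\]
\end{enumerate}

An element of $G$ or $G^*$ has eigenvalues $x_1,\dots,x_n$ in type $A$. Otherwise it has eigenvalues $x_1^{\pm1},\dots,x_n^{\pm1}$, with an extra $1$ in odd dimension. Its \emph{spectrum} is the $F$-stable multiset $\{x_1,\ldots,x_n\}$ in $X$. The spectrum of $\chi\in\cE(G,s)$ is that of $s$. We call any finite $F$-stable multiset in $X$ a spectrum, and write it as $D=\sum m_ff$, with $f$ running over the $F$-orbits. The \emph{degree} of $f$ or $D$ is its size.

Outside type $A$, the orbits $\{1\}$ and $\{-1\}$ are \emph{special}. All other orbits are \emph{ordinary}. An ordinary orbit of degree $d$ has a \emph{sign} $\eta$, which is $\eps^d$ in type $A$, and is otherwise defined by $x^{q^d}=x^\eta$ for $x\in K$ representing a point of the orbit. Write $D=D_0+D_1$, where $D_1$ is the sum of the ordinary orbits with $m_f=1$. The degrees and signs of the orbits in $D_1$ form a signed partition $\lambda(D)$. This defines $\lambda(g)$ and $\lambda(\chi)$.

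Let $t$ be a semisimple element of $G$ or $G^*$ with spectrum $D$. We recall some standard facts about $t$ (see \cite{Wall} and \cite[Chapter~3]{Carter}). At most $4$ semisimple classes have spectrum $D$. The centralizer of $t$ has at most $2$ components. Its identity component is a direct product with one factor for each $f$ in $D$. The group of rational points of this factor is $\GL^\eta(m_f,q^d)$ if $f$ is ordinary of degree $d$ and sign $\eta$, and is symplectic or special orthogonal of rank $m_f$ if $f$ is special.

Choose some of the orbits in $D_1$. The corresponding eigenvalues of $t$ are simple. The stabilizer of each of their eigenlines, and of the sum of the other eigenspaces, is an $F$-stable Levi subgroup
\begin{equation}\label{Levi}
\bL=\bT\times\bG'
\end{equation}
containing the centralizer of $t$. Here $\bT$ is a torus, $T=\bT^F$ has one cyclic factor of order $q^d-\eta$ for each chosen orbit, and $\bG'$ is a group of the same type as the ambient one.

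An $F$-stable maximal torus has a \emph{cycle type}, the signed partition of $n$ that records how $F$ permutes its weights on the natural module. (In type $A$, a $d$-cycle is given the sign $\eps^d$.) Dual tori have the same cycle type. If the torus contains $t$, its cycle type contains $\lambda(D)$, since the eigenlines belonging to $D_1$ are weight spaces.

\begin{lemma}\label{common}
If $\chi(g)\ne0$, then some signed partition of $n$ contains both $\lambda(g)$ and $\lambda(\chi)$.
\end{lemma}

\begin{proof}
Form \eqref{Levi} for the semisimple part of $g$, choosing all the orbits in $D_1$. By (L3), $\chi$ occurs in some $R_L^G\psi$. By (L2), $\chi\in\cE(G,s)$ with $s\in L^*$. Take an $F$-stable maximal torus of $\bL^*$ containing $s$. Its cycle type contains $\lambda(\chi)$. It is also the cycle type of a maximal torus of $\bL$, which contains $\bT$, so it contains $\lambda(g)$.
\end{proof}

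The numbers of unipotent characters and of unipotent classes of a linear, unitary, symplectic or special orthogonal group of rank $m$ are at most $e^{o(m)}$, uniformly in the field (\cite[\S13.8]{Carter}, \cite[\S6]{LM}). For $\GL^\pm$ both equal $p(m)$. As in \cite{LM}, this makes repeated eigenvalues harmless. Fix a common bound $\rho(m)=e^{o(m)}$ with $\rho(m)\ge4$, and put
\[\omega(D)=\prod_{f\text{ in }D_0}\rho(m_f)\prod_{f\text{ in }D_1}(1+2q^{-\deg f}).\]

\begin{lemma}\label{weight}
The number of $\chi\in\Irr(G)$ with spectrum $D$ is at most $8\omega(D)$. So is the sum of $\mu_i(g)$ over the $g\in G$ with spectrum $D$.
\end{lemma}

\begin{proof}
For characters, use (L1) and the description of centralizers. The sum of $\mu_2$ counts classes, and is bounded in the same way by Jordan decomposition. For $\mu_1$, let $\mathbf C=C_\bG^\circ(t)$. By Steinberg's theorem \cite[\S6.6]{Carter}, $\mathbf C^F$ has $q^{\dim\mathbf C-n}$ unipotent elements. So the elements with semisimple part conjugate to $t$ contribute at most $q^{\dim\mathbf C}/|\mathbf C^F|$. By the order formulas, each factor of $\mathbf C$ contributes at most $4$ to this ratio, and a factor $\GL^\eta(1,q^d)$ contributes $q^d/(q^d-\eta)\le1+2q^{-d}$.
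\end{proof}

Call $D$ \emph{symmetric} if $zD=D$ for some $z\ne1$, where $z\in K^F$ in type $A$ and $z=-1$ otherwise.

\begin{lemma}\label{rare}
\begin{enumerate}[\rm(i)]
\item The sum of $\omega(D)$ over the $D$ of degree $k$ with $D=D_0$ is $O(q^{2k/3})$.
\item For $n\ge15$, the sum of $\omega(D)$ over the symmetric $D$ of degree $n$ is $O(q^{2n/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=q^{-2/3}$. There are at most $2q^d$ orbits of degree $d$, at most two orbits are special, and $\sum_{m\ge2}\rho(m)y^{md}\ll y^{2d}$. Hence
\[\sum_{D=D_0}\omega(D)y^{\deg D}\le\Bigl(1+\sum_{m\ge1}\rho(m)y^m\Bigr)^2\prod_{d\ge1}\bigl(1+O(q^{-4d/3})\bigr)^{2q^d}\ll1,\]
which gives (i).

The factor of $\omega(D)$ belonging to $f$ exceeds $q^{m_f\deg f/10}$ only if $m_f$ and $q^{\deg f}$ are both bounded. This concerns a bounded number of bounded factors, so $\omega(D)\ll q^{n/10}$. For (ii) it is therefore enough to show that there are $O(q^{1+n/2})$ symmetric spectra. In type $A$ there are at most $q$ choices of $z$. If $z$ has order $d$, then $D$ is the inverse image under $x\mapsto x^d$ of one of the $(q-\eps)q^{n/d-1}$ spectra of degree $n/d$. In the other types, $D$ is the multiset of roots in $X=\overline\F_q$ of an even or odd monic polynomial of degree $n$ over $\F_q$, and there are at most $q^{n/2}$ of these.
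\end{proof}

For fixed $q$, the limit of $|\Irr(G)|/q^n$ is known \cite{FG}. We need an error term uniform in $q$.

\begin{lemma}\label{count}
For $n\ge1$, $|\Irr(G)|=\kappa q^n+O(q^{2n/3})$, where $\kappa\asymp1$ depends only on the family, and $\kappa=1$ for $\GL(n,q)$.
\end{lemma}

\begin{proof}
Let $\Psi(y)=\prod(1-y^{\deg f})^{-1}$, the product being over the ordinary orbits. In type $A$, $F^j$ fixes $q^j-\eps^j$ points of $X$. Otherwise it fixes $q^j-\nu$ points of ordinary orbits, where $\nu\in\{1,2\}$ is the number of special orbits. So $\Psi(y)$ is $(1-\eps y)/(1-qy)$ or $(1-y)^\nu/(1-qy)$, respectively.

Let $N_j$ be the sum of $\prod p(m_f)$ over the spectra of degree $j$ with no special orbit. Then
\[\sum_jN_jy^j=\prod_{h\ge1}\Psi(y^h)=\frac{\Phi(y)}{1-qy},\]
where $\Phi$ is holomorphic for $|y|<q^{-1/2}$ and $|\Phi(y)|\asymp1$ for $|y|\le q^{-2/3}$. Cauchy's estimate for the coefficients of $\Phi$ gives $N_j=\Phi(1/q)q^j+O(q^{2j/3})$. In type $A$, $|\Irr(G)|=N_n$, and for $\eps=1$ the product $\Phi(1/q)$ telescopes to $1$.

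In the other types, write $N_j=N_j^++N_j^-$ according to the value of $\prod\eta_f^{m_f}$, with $\eta_f$ the sign of $f$. There are $(q^j-\eta-\nu)/2$ non-special points of $X$ with $x^{q^j}=x^\eta$. Taking logarithms shows that $\prod(1-\eta_fy^{\deg f})^{-1}=1-y$, and so
\[\sum_j(N_j^+-N_j^-)y^j=\prod_{h\text{ odd}}(1-y^h)\prod_{h\text{ even}}\Psi(y^h).\]
This is bounded for $|y|\le q^{-2/3}$, so $N_j^\pm=\frac12\Phi(1/q)q^j+O(q^{2j/3})$.

A semisimple $s\in G^*$ splits the natural module into the sum $V_0$ of its $\pm1$-eigenspaces and the sum $V_1$ of the others. The pair $(V_1,s|_{V_1})$ is determined up to isometry by its spectrum, and its centralizer in the isometry group is connected. In the orthogonal case $V_1$ has sign $\prod\eta_f^{m_f}$. Thus (L1) gives
\[|\Irr(G)|=\sum_{j=0}^n\bigl(A_j^+N_{n-j}^++A_j^-N_{n-j}^-\bigr).\]
Here $A_j^\pm$ counts the characters with only special orbits in their spectrum, for the group of rank $j$ of the same type as $G$, taken with sign $\pm\eps$ in type $D$. The one exception is $j=0$ in type $D$. There the class of $s$ in the full orthogonal group splits in two, so $A_0^{\eps}=2$ and $A_0^{-\eps}=0$. In all cases $A_0^++A_0^-=2$, and $A_j^\pm\le e^{o(j)}$ uniformly in $q$ by Lemma~\ref{weight}. This proves the lemma, with
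\begin{equation}\label{kappa}
\kappa=\Phi(1/q)\ \text{ in type $A$},\qquad
\kappa=\Phi(1/q)\sum_{j\ge0}\frac{A_j^++A_j^-}{2q^j}\ \text{ otherwise.}
\end{equation}
\end{proof}

\section{Proof of Lemma~\ref{L:A} by Clifford theory}

If $\chi\in\Irr(G)$ is reducible on $H$, then it is fixed under multiplication by a non-trivial character of $G/H$, so its spectrum is symmetric by (L1). By Lemmas~\ref{weight} and \ref{rare}, there are $O(q^{2n/3})$ such $\chi$. Hence $O(q^{1+2n/3})$ irreducible characters of $H$ fail to be $G$-invariant. By Brauer's permutation lemma, applied to a generator of $G/H$, equally many classes of $H$ fail to be classes of $G$.

A class of $G$ fixed under multiplication by some $z\ne1$ in $Z$ also has symmetric spectrum, so there are $O(q^{2n/3})$ of these. The classes of $G/Z$ correspond to the $Z$-orbits on the classes of $G$. Lemma~\ref{count} therefore gives
\[|\Irr(G/Z)|=\kappa q^n/b+O(q^{2n/3}).\]

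Consider the table of values of the characters in $\Irr(G/Z)$ on the $G$-classes in $H$. It has $q^{2n}M_2(\Gamma)/(ab)$ non-zero entries. Delete the rows that are reducible on $H$, and the columns that split in $H$ or have symmetric spectrum. From the character table of $\Gamma$, delete the rows and columns lying under these. Each table loses $O(q^{1+2n/3})$ rows and columns. What remains of the first table is what remains of the second, with each row repeated $a$ times and each column $b$ times.

Put $\delta=q^{3-n/3}$, so $\delta\ll n^{-3}$. As $ab\ll q^2$, it follows that, up to factors $1+O(\delta)$, the character table of $\Gamma$ has $\kappa q^n/(ab)$ rows and columns, and the first table has $\kappa q^n/b$ rows and $\kappa q^n/a$ columns. Their densities of non-zero entries differ by $O(\delta)$. Hence $\Sigma(\Gamma)=\kappa^{-2}M_2(\Gamma)+O(\delta)$.

Deleting only rows shows in the same way that $P(\Gamma)$ is within $O(\delta)$ of the proportion of pairs in $\Irr(G/Z)\times H$ with $\chi(g)\ne0$. There are $q^n|H|M_1(\Gamma)/b$ such pairs, so $P(\Gamma)=\kappa^{-1}M_1(\Gamma)+O(\delta)$.\qed

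\section{Proof of Lemma~\ref{L:B}}

\begin{lemma}\label{pattern}
For each signed partition $\pi$ of $n-k$,
\[\frac a{q^n}\sum_{\substack{g\in H\\ \lambda(g)=\pi}}\mu_i(g)\ll2^{-k/4}v(\pi),\qquad
\frac b{q^n}\sum_{\substack{\chi\in\Irr(G/Z)\\ \lambda(\chi)=\pi}}1\ll2^{-k/4}v(\pi).\]
\end{lemma}

\begin{proof}
In type $A$, let $e$ be $a$ or $b$, and call $D$ admissible if the product of its elements lies in the subgroup of index $e$ of $K^F$. In the other types, where $a,b\le2$, let $e=1$ and call every $D$ admissible. By (L1) and Lemma~\ref{weight}, it is enough to show that
\begin{equation}\label{adm}
\sum_D\omega(D)\ll q^{n-k/4}v(\pi)/e,
\end{equation}
the sum being over the admissible $D$ of degree $n$ with $\lambda(D)=\pi$.

If $k=n$, then \eqref{adm} follows from Lemma~\ref{rare}(i), since $e\le q+1$ and $n\ge12$. Let $k<n$, and fix $D_0$, which has degree $k$. We obtain $D_1$ from a tuple consisting of a $(q^d-\eta)$th root of unity in $K$ for each part $(d,\eta)$ of $\pi$. Each $D_1$ arises from at least $\prod d^{c_{d,\eta}}c_{d,\eta}!$ tuples, where the $c_{d,\eta}$ are the multiplicities in $\pi$. In type $A$, the product of the elements of $D_1$ is the product of the norms $xF(x)\cdots F^{d-1}(x)$ of the entries. This product of norms is a homomorphism from the group of tuples onto $K^F$, so at most a fraction $1/e$ of the tuples give an admissible $D$. Since
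\[(1+2q^{-d})(q^d-\eta)\le3q^d,\]
the terms of \eqref{adm} with the given $D_0$ total at most $\omega(D_0)q^{n-k}v(\pi)/e$. Summing over $D_0$ by Lemma~\ref{rare}(i) gives \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:B}]
Sort the pairs with $\chi(g)\neq0$ by $\pi=\lambda(g)$ and $\pi'=\lambda(\chi)$, and write $|\pi|=n-k$, $|\pi'|=n-k'$. By Lemma~\ref{pattern}, a given $(\pi,\pi')$ contributes
\[\ll2^{-(k+k')/4}v(\pi)v(\pi')\le2^{-(k+k')/4}\bigl(v(\pi)^2+v(\pi')^2\bigr)\]
to $M_i(\Gamma)$. By Lemma~\ref{common}, $\pi'$ is obtained from $\pi$ by adjoining a signed partition of $k$ and then removing a signed partition of $k'$. So for given $k$ and $k'$, either of $\pi,\pi'$ leaves at most $p_2(k)p_2(k')$ choices for the other. The contribution of $(k,k')$ is therefore
\begin{equation}\label{kk}
\ll\frac{p_2(k)}{2^{k/4}}\cdot\frac{p_2(k')}{2^{k'/4}}\Bigl(\sum_\pi v(\pi)^2+\sum_{\pi'}v(\pi')^2\Bigr),
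\end{equation}
with sums over the $\pi$ and $\pi'$ that occur.

By Lemma~\ref{squares}, the last factor is always $O(1)$. So the terms with $\max(k,k')>n/20$ have a sum that is exponentially small in $n$. If $k,k'\le n/20$, the last factor is $O(n^{-2})$. As $\sum p_2(k)2^{-k/4}$ converges, $M_i(\Gamma)\ll n^{-2}$.

Now keep only the pairs that are not long, with $k,k'\le n/20$. A part of size greater than $5n/6$ in one of $\pi,\pi'$ would belong to the other as well, and the pair would be long. So all parts have size at most $5n/6<\frac9{10}\cdot\frac{19}{20}n$. By the second assertion of Lemma~\ref{squares}, the last factor in \eqref{kk} is then $O(n^{-3})$.
\end{proof}

\section{Proof of Lemma~\ref{L:C}}

Call a Levi subgroup $\bL=\bT\times\bG'$ as in \eqref{Levi} \emph{long} if it comes from a single orbit, of degree $m=n-k>5n/6$ and sign $\eta$. Then $T$ is cyclic of order $N=q^m-\eta$, and $G'=\bG'^F$ has rank $k$. Let $\cH$ be the group $\langle\eps q\rangle$ of Section~\ref{S:roots} in type $A$, and $\langle q,-1\rangle$ otherwise. Call an element of $T$ or $\Irr(T)$ \emph{regular} if its $h$th powers, $h\in\cH$, are distinct. Equivalently, its spectrum is a single orbit of degree $m$.

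The group $W=N_G(\bL)/L$ acts faithfully on $T$ by power maps from $\cH$, and it permutes the classes of $G'$. An $m$-cycle has centralizer of order $m$ in $S_m$. A signed $m$-cycle has centralizer of order $2m$ in the Weyl group of type $B_m$, and this centralizer lies in the Weyl group of type $D_m$ exactly when $\eta=1$ and $m$ is even. With Witt's theorem, this gives the following list of the $G$-classes of long Levi subgroups for a given $m$.
\begin{enumerate}[\rm(a)]
\item Type $A$. There is one class, $|W|=m$, and $W$ fixes each class of $G'$.
\item Types $B$ and $C$. There is one class for each $\eta$, $|W|=2m$, and $W$ fixes each class of $G'$.
\item Type $D$, $k\ge1$. There is one class for each $\eta$, with $G'=\SO^{\eps\eta}(2k,q)$ and $|W|=2m$. If $\eta=1$ and $m$ is even, $W$ fixes each class of $G'$. Otherwise its orbits on these classes are those of $\Or^{\eps\eta}(2k,q)$.
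\item Type $D$, $k=0$. Here $\eta=\eps$. If $\eps=1$ and $n$ is even, there are two classes, with $|W|=2m$. Otherwise there is one, with $|W|=m$.
\end{enumerate}

A long element $g$ determines a long Levi subgroup $\bL(g)$. The elements with $\bL(g)=\bL$ are the $(x,g')\in T\times G'$ with $x$ regular, and for these $C_G(g)=T\times C_{G'}(g')$.

\begin{lemma}\label{value}
The long characters of $G$ are the characters
\[\chi=\pm R_L^G(\theta\otimes\chi'),\]
with $\bL$ long, $\theta\in\Irr(T)$ regular and $\chi'\in\Irr(G')$. The pair $(\bL,\theta\otimes\chi')$ is determined by $\chi$ up to $G$-conjugacy. For long $g$, we have $\chi(g)=0$ unless $\bL(g)$ is $G$-conjugate to $\bL$. For $g=(x,g')\in L$ with $x$ regular,
\begin{equation}\label{formula}
\chi(g)=\pm\sum_{w\in W}\theta(x^w)\chi'(g'^w).
\end{equation}
\end{lemma}

\begin{proof}
If $\chi\in\cE(G,s)$ is long, then $s$ determines a long Levi subgroup $\bL^*\ge C_{\bG^*}(s)$, and the first assertion follows from (L2). Duality matches the classes of $F$-stable Levi subgroups of $\bG$ and $\bG^*$, and matches $W$ with $N_{G^*}(\bL^*)/L^*$ compatibly with series. So the class of $s$ determines $(\bL,\cE(L,s))$ up to $G$-conjugacy, and uniqueness follows from the injectivity in (L2).

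Let $g$ be long, and apply (L3) to $\bL(g)$. A character $\psi$ with non-zero coefficient has the same spectrum as $\chi$. The long orbit cannot come from the second factor of $\bL(g)$, whose rank is less than $n/6$. So it comes from the torus factor, whose character is therefore regular. By (L2), $\psi$ induces to $\pm\chi$, with a sign independent of $\psi$. By uniqueness, such $\psi$ exist only if $\bL(g)$ is conjugate to $\bL$. For $\bL(g)=\bL$ they form the $W$-orbit of $\theta\otimes\chi'$, which has size $|W|$ because $\theta$ is regular.
\end{proof}

\begin{lemma}\label{nonzero}
Fix a long $\bL$ and $(\chi',g')\in\Irr(G')\times G'$. There are $N^2/(ab)$ pairs $(\theta,x)\in\Irr(T)\times T$ such that $(x,g')\in H$ and $Z\le\ker(\theta\otimes\chi')$. If $\chi'(g'^w)\ne0$ for some $w\in W$, then for all but a proportion $O(1/n)$ of these pairs, $\theta$ and $x$ are regular and the sum in \eqref{formula} is not zero.
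\end{lemma}

\begin{proof}
The torus $T$ maps onto $G/G^\flat$, by the determinant or spinor norm, and $Z$ projects injectively to $T$. So $x$ runs over a coset of a subgroup of index $a$ in $T$, and $\theta$ over a coset of a subgroup of index $b$ in $\Irr(T)$. This gives the count.

Take $\Lambda$ from Lemma~\ref{primes}, and let $\ell\in\Lambda$. The order of $q$ modulo $\ell$ is at least $m/2>\max(2k,2)$. Hence $\ell>m/2$, and $\ell$ does not divide $ab|G'|$. In particular, the $\ell$-parts of $x$ and $\theta$ are independent and uniformly distributed in the Sylow $\ell$-subgroups of $T$ and $\Irr(T)$. With probability $(1-1/\ell)^2$ both are generators, and then $\ell$ divides the order of $\zeta=\theta(x)$.

So, outside a proportion at most $8/m$ of the pairs, every $\ell\in\Lambda$ divides the order of $\zeta$. Then the $\zeta^h$, $h\in\cH$, are distinct, so $\theta$ and $x$ are regular. The sum in \eqref{formula} is a linear combination of distinct $\zeta^h$, with coefficients in $\Q(e^{2\pi i/|G'|})$ that are not all zero. By Lemma~\ref{periods} it is not zero.
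\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:C}]
Fix a long $\bL$, and consider the long pairs with $\bL(g)$ conjugate to $\bL$. We may sum over the $g=(x,g')$ with $\bL(g)=\bL$, provided we replace $\mu_i(g)$ by
\[[G:N_G(\bL)]\,\mu_i(g)=\bigl(1+O(q^{-m})\bigr)\frac{\mu_i'(g')}{|W|},\]
where $\mu_i'$ is the weight $\mu_i$ for $G'$. By Lemma~\ref{value}, each $\chi$ that contributes comes from exactly $|W|$ characters $\theta\otimes\chi'$ of $L$. By (L2) and Lemma~\ref{nonzero}, the contribution to $M_i(\Gamma)$ is
\begin{equation}\label{one}
\bigl(1+O(1/n)\bigr)\frac{ab}{q^{2n}}\cdot\frac{N^2}{ab\,|W|^2}\,{\sum}'\mu_i'(g')
=\frac{1+O(1/n)}{|W|^2}\cdot\frac1{q^{2k}}\,{\sum}'\mu'_i(g'),
\end{equation}
where $\sum'$ runs over the $(\chi',g')$ such that $\chi'(g'^w)\ne0$ for some $w\in W$.

If $W$ fixes each class of $G'$, then $q^{-2k}\sum'\mu_i'(g')=M_i(G')$. For $G'=\SO^\pm(2k,q)$ with $k\ge1$, abbreviate $M_i(G')$ to $B_k^\pm$. Define $\widetilde B_k^\pm$ by the same sum, extended to all $(\chi',g')$ such that $\chi'$ is non-zero somewhere on the $\Or^\pm(2k,q)$-class of $g'$. Then $B_k^\pm\le\widetilde B_k^\pm\le2B_k^\pm$. Adding \eqref{one} over the classes in (a)--(d) gives $(1+O(1/n))u_k/m^2$, where
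\begin{equation}\label{uk}
u_k=\begin{cases}
M_i(\GL^\eps(k,q))&\text{in type $A$},\\
\frac12M_i(\SO(2k+1,q))&\text{in type $B$},\\
\frac12M_i(\Sp(2k,q))&\text{in type $C$},\\
\frac14\bigl(\widetilde B_k^{-\eps}+\widetilde B_k^{\eps}\bigr)&\text{in type $D$, $k\ge1$, $n-k$ odd},\\
\frac14\bigl(\widetilde B_k^{-\eps}+B_k^{\eps}\bigr)&\text{in type $D$, $k\ge1$, $n-k$ even},\\
\frac12&\text{in type $D$, $k=0$, $\eps=1$, $n$ even},\\
1&\text{in type $D$, $k=0$, otherwise}.
\end{cases}
\end{equation}
This defines $u_k$ for all $k\ge0$ in terms of $i$ and the family, and $u_0\ge1/2$. Finally, $u_k\ll(k+1)^{-2}$. For large $k$ this is Lemma~\ref{L:B} in rank $k$. For bounded $k$ it follows from the bound $|\Irr(G')|\ll q^k$ of Lemma~\ref{count}.
\end{proof}

\section{Proof of Lemma~\ref{L:D}}\label{S:D}

In this section the implied constants may depend on the rank.

For (i), finitely many groups may be discarded, since $P$ and $\Sigma$ are always positive. So let $S=G/Z(G)$ with $G=\bG^F$, where $\bG$ is simple and simply connected of rank $r$, and the parameter $q$ of $F$ is large. (For the Suzuki and Ree groups, $q^2$ is the size of the field.) Then $|Z(G)|\ll1$, and $|\Irr(S)|\le|\Irr(G)|\ll q^r$ by \cite[Theorem~1.1]{FG}. At least half of the elements of $G$ are regular semisimple \cite{GL}.

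Let $g$ be one of them. Its centralizer is a maximal torus $T$ of order $\asymp q^r$, and
\[\chi(g)=\sum_{\theta\in\Irr(T)}\langle\chi,R_T^G\theta\rangle\,\theta(g)\]
for each $\chi\in\Irr(G)$. The non-zero terms belong to one geometric conjugacy class, so their number is at most the order of the Weyl group. The same bound holds for $\langle R_T^G\theta,R_T^G\theta\rangle$. (See \cite[\S\S6, 7 and 11]{DL}.) Hence $|\chi(g)|\ll1$. For the image $\bar g$ of $g$ in $S$,
\[\sum_{\chi\in\Irr(S)}|\chi(\bar g)|^2=|C_S(\bar g)|\ge|T|/|Z(G)|\gg q^r,\]
so a proportion $\gg1$ of $\Irr(S)$ is non-zero at $\bar g$. These $\bar g$ make up at least half of $S$, so $P(S)\gg1$. Their classes have size $\ll|S|/q^r$, so they fill $\gg q^r$ classes, and $\Sigma(S)\gg1$.

For (ii), we follow the comparison of tori in \cite{NP}, and then show that it accounts for almost all zeros. Let $G=\GL(n,q)$ with $q\to\infty$. For a partition $\lambda$ of $n$, let $\bT$ be a maximal torus of that cycle type. The order $z_\lambda$ of $W=N_G(\bT)/T$ is the corresponding centralizer order in $S_n$. Almost all $x\in T$ and $\theta\in\Irr(T)$ have spectrum without repetition. The conjugates of these $x$ form a proportion $1/z_\lambda+o(1)$ of $G$, and the characters $\pm R_T^G\theta$ for these $\theta$ form a proportion $1/z_\lambda+o(1)$ of $\Irr(G)$. By (L3), the value of such a character at such an element is $0$ if their partitions differ, and is $\pm\sum_{w\in W}\theta(x^w)$ if they agree. Since $\sum1/z_\lambda=1$ and $\sum1/z_\lambda^2=\tau_n$, it remains to show that this sum vanishes for only a proportion $o(1)$ of the pairs $(\theta,x)$.

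By Mann's theorem \cite{Mann}, a vanishing sum of $j$ roots of unity has two terms whose ratio has order dividing $j!$. So if our sum vanishes, then $\theta(\varphi(x))=1$ for one of the homomorphisms
\[\varphi(x)=(x^w/x^{w'})^{|W|!},\qquad w\ne w'.\]
The kernel of $x\mapsto x^w/x^{w'}$ consists of elements with a repeated eigenvalue, so its index tends to infinity. Since $T$ has at most $d^n$ elements of order dividing $d$, it follows that $|\varphi(T)|\to\infty$, and then that the order of $\varphi(x)$ tends to infinity in probability. For given $x$, the proportion of $\theta$ with $\theta(\varphi(x))=1$ is the reciprocal of this order. This proves (ii).\qed

\end{document}
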